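# A short proof of the fiberwise convexity of Hill's lunar problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Lee proved that, at every energy below the critical value, the bounded component of the Moser-regularized planar Hill problem is fiberwise convex. His proof is long and computer-assisted. We give a short proof by one-variable calculus, restricting the Hamiltonian to straight lines in a fiber. The same proof covers the spatial Hill problem and the rotating Kepler problem.

## 1. Introduction

### The theorem

Let $n\in\{2,3\}$. For $q\in\mathbb R^n\setminus\{0\}$ and $p\in\mathbb R^n$, the Hamiltonian of Hill's lunar problem is

$$
H(q,p)=\tfrac12|p|^2+p_1q_2-p_2q_1+Q(q)-\frac1{|q|},
\qquad
Q(q)=\tfrac12|q|^2-\tfrac32q_1^2 .
$$

The case $n=2$, where $Q=-q_1^2+\frac12q_2^2$, is the planar problem. The case $n=3$ is the spatial problem. Put

$$
R=3^{-1/3},\qquad c_0=\frac1R+\frac32R^2=\frac{3^{4/3}}2 .
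$$

The two critical points of $H$ lie over the sphere $|q|=R$, and the critical value is $-c_0$. For $c>c_0$ let

$$
\Sigma_c=\{(q,p): H(q,p)=-c,\ 0<|q|<R\}.
$$

This is the *bounded component* of $H^{-1}(-c)$, that is, the unique connected component on which $q$ is bounded. We check this standard fact at the end of Section 3.

Following Moser [6], regard $p$ as the base point and $-q$ as a covector at $p$. Identify $p$-space with $S^n$ minus the north pole by stereographic projection. Then $\Sigma_c$ becomes a subset of $T^*S^n$. Let $\overline{\Sigma}_c$ be its closure.

**Theorem.** *Let $n\in\{2,3\}$ and $c>c_0$.*

1. *$\overline{\Sigma}_c$ is a smooth compact hypersurface in $T^*S^n$. In fact, it is a smooth radial graph over the unit cotangent bundle.*
2. *Over every point of $S^n$, the fiber of $\overline{\Sigma}_c$ bounds a strictly convex body with the origin in its interior, and has positive definite second fundamental form.*

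Thus $\overline{\Sigma}_c$ is the unit cotangent bundle of a smooth Finsler metric on $S^n$, not necessarily reversible. Up to a change of time, the regularized Hill flow is the geodesic flow of this metric.

### Previous results

Moser [6] identified the regularized Kepler flow at negative energy with the geodesic flow of the round sphere. Albers, Frauenfelder, van Koert and Paternain [1] proved that the bounded components of the regularized planar restricted three-body problem are fiberwise star-shaped below the first critical value. Cieliebak, Frauenfelder and van Koert [2] proved fiberwise convexity for the planar rotating Kepler problem.

For $n=2$, the theorem above is due to Lee [4, Theorem 1.1]. Parts 1 and 2 contain his statements (F1) and (F2) and his Hessian inequality [4, Theorem 3.3]. Lee writes the tangential Hessian of $H(\cdot,p)$ as a function of four variables and estimates it directly. He divides the Hill region into three zones, blows up the critical point, and verifies sixteen one-variable inequalities and one two-variable inequality by computer. I know of no other proof.

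Recently Liu and Salomão [5] proved Birkhoff's conjecture for Hill's problem. They show that the Levi-Civita regularization becomes strictly convex in $\mathbb R^4$ after a symplectic shear. This is a different convexity property, and for fiberwise convexity they refer to [4].

### What is new

The main contribution is the proof. All the estimates of [4] are replaced by one completed square and the fact that

$$
r\longmapsto kr^5-2r^2 \quad\text{is decreasing on }(0,R]\text{ whenever }k\le1 .
$$

There is no subdivision into regions and no numerical computation, and no result of the papers above is used. The proof does not depend on the dimension, so it also gives the spatial case, which I have not found in the literature.

A direct estimate of the Hessian expression in [4] is delicate because it tends to zero at the critical points. We do not estimate it. We show that if the curvature of a fiber were nonpositive at some point, then $H$ would keep decreasing along a tangent line all the way to the sphere $|q|=R$. This is impossible, because $H\ge-c_0$ on that sphere.

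Two auxiliary devices are standard: confining the bounded component to the ball that reaches the critical points (compare [1, 2]), and the change of chart at the north pole (see [6] and [3, §3.5]).

## 2. The Hamiltonian along a line

Fix $p\in\mathbb R^n$ and write $f(q)=H(q,p)$. Since $|p_1q_2-p_2q_1|\le|p||q|$ and $Q(q)\ge-|q|^2$, we have

$$
f(q)\ \ge\ \tfrac12|p|^2-R|p|-R^2-\frac1R
\ =\ \tfrac12\bigl(|p|-R\bigr)^2-c_0\ \ge\ -c_0
\qquad\text{for }|q|=R. \tag{1}
$$

**Lemma.** *Let $0<|q|<R$, and let $e$ be a unit vector with $q\cdot e\ge0$. Put $h(t)=f(q+te)$, and let $T>0$ be the time at which $|q+Te|=R$. If $h'(0)\le0$ and $h''(0)\le0$, then $h\ge-c_0$ on all of $[0,T]$.*

*Proof.* Let $r=r(t)=|q+te|$, and let $d$ be the distance from the origin to the line $q+\mathbb Re$. Then $r^2=d^2+(t+q\cdot e)^2$. So $r$ increases from $|q|$ to $R$ on $[0,T]$, and

$$
\frac{d^2}{dt^2}\,\frac1r=\frac{3(t+q\cdot e)^2-r^2}{r^5}=\frac{2r^2-3d^2}{r^5}.
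$$

Apart from the term $-1/r$, the function $h$ is a polynomial in $t$ with constant second derivative $k=2Q(e)=1-3e_1^2\le1$. Hence

$$
r^5\,h''(t)=kr^5-2r^2+3d^2. \tag{2}
$$

The derivative of the right-hand side with respect to $r$ is $r(5kr^3-4)$. This is negative, because $5kr^3\le5R^3=\frac53$.

So $r^5h''$ decreases on $[0,T]$. As $h''(0)\le0$, we get $h''\le0$ on $[0,T]$. As $h'(0)\le0$, we then get $h'\le0$ on $[0,T]$. Therefore $h(t)\ge h(T)\ge-c_0$ by (1). ∎

## 3. Proof of the theorem

Fix $c>c_0$. Steps 1–3 concern the fiber over a point $p\in\mathbb R^n$. There we use $q$ instead of $-q$ as the fiber coordinate, which affects none of the assertions. Step 4 treats the north pole.

**Step 1: the fibers are radial graphs.** For a unit vector $\omega$, consider $g(s)=f(s\omega)$ on $(0,R]$. This function is concave, since

$$
g''(s)=2Q(\omega)-2s^{-3}\le1-6<0 .
$$

It tends to $-\infty$ as $s\to0$, and $g(R)>-c$ by (1). So $g(\rho)=-c$ for some $\rho\in(0,R)$. For any such $\rho$, concavity gives $g>-c$ on $(\rho,R]$ and

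$$
g'(\rho)\ge\frac{g(R)-g(\rho)}{R-\rho}>0 .
$$

Hence $\rho=\rho(p,\omega)$ is unique, and it is smooth in $(p,\omega)$ by the implicit function theorem.

Thus $\Sigma_c$ is the smooth radial graph $q=\rho(p,\omega)\,\omega$. With the convention $f(0)=-\infty$, its fiber over $p$ is the boundary of the compact set

$$
K=\{q:\ |q|<R,\ f(q)\le-c\}.
$$

The interior of $K$ is $\{|q|<R,\ f<-c\}$ and contains the origin. On $\partial K$ the gradient $\nabla f$ is nonzero and points outward.

**Step 2: the curvature is positive.** Let $q\in\partial K$, and let $e$ be a unit vector tangent to $\partial K$ at $q$. Replacing $e$ by $-e$ if necessary, assume $q\cdot e\ge0$. The function $h(t)=f(q+te)$ has $h'(0)=0$ and $h(0)=-c<-c_0$. The Lemma therefore forces

$$
\operatorname{Hess}f(q)(e,e)=h''(0)>0 .
$$

So the second fundamental form of $\partial K$, which is the restriction of $\operatorname{Hess}f/|\nabla f|$ to the tangent space, is positive definite.

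**Step 3: $K$ is strictly convex.** This follows from Step 2 by classical differential geometry, but the Lemma also gives it directly. Let $a\ne b$ be points of $K$. The segment $[a,b]$ lies in the ball $|q|<R$, and we must show that $f<-c$ on the open segment.

Suppose not. Since $f(a),f(b)\le-c$, the maximum of $f$ on $[a,b]$ is attained at a point $q\ne0$ of the open segment. Interchanging $a$ and $b$ if necessary, assume that $e=(b-a)/|b-a|$ satisfies $q\cdot e\ge0$. In the notation of the Lemma, $h'(0)=0$, $h''(0)\le0$, and $b=q+te$ for some $t\in(0,T)$. The Lemma gives $f(b)\ge-c_0>-c$, contradicting $b\in K$.

**Step 4: the north pole.** Use the chart $x=p/|p|^2$ on $S^n$, in which the north pole is $x=0$. The corresponding fiber coordinate $y$ is defined by $y\cdot dx=-q\cdot dp$. For $x\ne0$ this gives

$$
p=\frac{x}{|x|^2},\qquad q=2(x\cdot y)\,x-|x|^2y,
$$

and hence

$$
|q|=|x|^2|y|,\qquad p_1q_2-p_2q_1=x_2y_1-x_1y_2 .
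$$

In these coordinates the function $|q|(H+c)$ equals

$$
G(x,y)=|y|\Bigl(\tfrac12+|x|^2P(x,y)\Bigr)-1,
$$

where $P=c+x_2y_1-x_1y_2+Q\bigl(2(x\cdot y)x-|x|^2y\bigr)$ is a polynomial. So $G$ is smooth on $\{y\ne0\}$, including at $x=0$. For a unit vector $\omega$ and $s>0$ we have $G(0,s\omega)=\frac s2-1$.

By the implicit function theorem and compactness of $S^{n-1}$, there are $\varepsilon>0$ and a smooth positive function $\sigma(x,\omega)$ on $\{|x|<\varepsilon\}\times S^{n-1}$ such that

$$
\sigma(0,\omega)=2,\qquad G\bigl(x,\sigma(x,\omega)\,\omega\bigr)=0,\qquad |x|^2\sigma(x,\omega)<R .
$$

For $x\ne0$, the last two conditions say that $(x,\sigma(x,\omega)\omega)$ lies in $\Sigma_c$. The map $y\mapsto q$ is a linear isomorphism, so by Step 1 each ray in the fiber over $x$ contains exactly one point of $\Sigma_c$. We have therefore found all points of $\Sigma_c$ over $0<|x|<\varepsilon$.

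It follows that over $|x|<\varepsilon$ the closure $\overline{\Sigma}_c$ is the smooth radial graph $y=\sigma(x,\omega)\,\omega$. Together with Step 1, this proves part 1. The fiber over the north pole is the round sphere $|y|=2$. Together with Steps 1–3, this proves part 2. ∎

**Identification of the bounded component.** By (1), $\Sigma_c$ is open and closed in $H^{-1}(-c)$. By Step 1 it is diffeomorphic to $\mathbb R^n\times S^{n-1}$, hence connected. So it is a component on which $q$ is bounded.

To see that there is no other such component, write $H=\frac12|p-A(q)|^2+U(q)$ with

$$
A(q)=(-q_2,q_1,0),\qquad U(q)=-\frac1{|q|}-\tfrac32q_1^2+\tfrac12q_3^2,
$$

omitting third coordinates if $n=2$. Start at a point of $H^{-1}(-c)$ with $|q|>R$, and increase $|q_1|$ to infinity while keeping the other coordinates of $q$ fixed. Since $\partial U/\partial q_1=q_1(|q|^{-3}-3)$, the function $U$ decreases along this half-line, so it stays at most $-c$. Put $p=A(q)+\sqrt{2(-c-U(q))}\;v$, with a fixed unit vector $v$ chosen to match the starting point. This is a path in $H^{-1}(-c)$ along which $q$ is unbounded.

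## 4. Other quadratic terms

The Lemma and Steps 1–4 apply to any quadratic form $Q$ and any constants $R>0$ and $c_0$ with the following two properties:

- $H\ge-c_0$ whenever $|q|=R$;
- $5R^3Q(e)<2$ for every unit vector $e$.

Indeed, the first property is (1). The second gives both $5kr^3<4$ in the Lemma and $g''<0$ in Step 1.

For the rotating Kepler problem, take $Q=0$, $R=1$ and $c_0=\frac32$. On $|q|=1$ we have $H\ge\frac12(|p|-1)^2-\frac32$, and the second property is trivial. This recovers the fiberwise convexity theorem [2, Theorem A] at all energies below the critical value $-\frac32$.
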